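# Sharp convergence rates for nonlocal–fractional transmission problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Han, Mengesha, Scott and Tian introduced a transmission problem that couples a nonlocal $p$-energy with horizon parameter $\delta$ to a regional fractional $p$-energy of order $s$. They proved $\Gamma$-convergence in five regimes as $\delta\to0$ or $s\to1$. Their minimizers converge in $L^p$ without a rate, and in one regime only weakly. We prove convergence in the energy norm in all five regimes. For piecewise Lipschitz coefficients we determine the exact worst-case rate, for every $1<p<\infty$, on Lipschitz domains and with data in $L^{p'}$. With $\gamma=\min\{1,1/(p-1)\}$, the rate is $(1-s)^\gamma+\delta^\gamma$ for minimizers and $(1-s)+\delta^{1+\gamma}$ for minimal values. No regularity of the solutions is assumed.

## 1. Introduction

### 1.1 The problem

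Let $1<p<\infty$. As in [1], a bounded Lipschitz domain $\Omega\subset\mathbb R^d$ is cut by a Lipschitz interface $\Sigma$ into Lipschitz domains $\Omega_1,\Omega_2$. The coefficient $\Lambda=\alpha1_{\Omega_1}+\beta1_{\Omega_2}$ is measurable and lies between two positive constants. Put $\sigma(x)=\operatorname{dist}(x,\partial\Omega_1\cup\partial\Omega_2)$. On $\Omega_i$ this is the distance to $\partial\Omega_i$.

Fix $s_0\in(1/p,1)$, and let $\delta_0\le1/3$ be the horizon threshold of [1]. The parameters are
$$P=(s,\delta)\in[s_0,1]\times[0,\delta_0),\qquad \varepsilon:=1-s.$$
Let $\mu$ and $\nu$ be the uniform measures on the unit ball and the unit sphere, normalized by
$$\int|\xi\cdot z|^p\,d\mu(z)=\int|\xi\cdot\omega|^p\,d\nu(\omega)=|\xi|^p.$$
Set
$$Dv(x,z)=\frac{v(x+\delta\sigma(x)z)-v(x)}{\delta\sigma(x)},\qquad \Delta_rv(x,\omega)=\frac{v(x+r\omega)-v(x)}r.$$
In these variables the energy of [1] is
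$$\mathcal E_P(v)=\frac1p\int_{\Omega_1}\!\int\alpha\sigma^{p\varepsilon}|Dv|^p\,d\mu\,dx+\frac1p\int_0^\infty\!\!\iint_{x,\,x+r\omega\in\Omega_2}\beta(x)|\Delta_rv|^p\,dx\,d\nu\;p\varepsilon r^{p\varepsilon-1}dr.$$
For $\delta=0$, read $Dv=\nabla v\cdot z$. For $s=1$, the second term is $\frac1p\int_{\Omega_2}\int\beta|\nabla v\cdot\omega|^p\,d\nu\,dx$.

Write $\mathbf Dv$ for the two difference quotients together, and $\pi_P$ for the underlying measure, so that
$$\mathcal E_P(v)=\frac1p\int\Lambda|\mathbf Dv|^p\,d\pi_P.$$
The *energy norm* is $\|v\|_P=\|v\|_{L^p(\Omega)}+\|\mathbf Dv\|_{L^p(\pi_P)}$. The space $\mathfrak X_P$ consists of the functions of finite norm whose traces from $\Omega_1$ and $\Omega_2$ agree on $\Sigma$ and vanish on $\partial\Omega$. In particular $\mathfrak X_{1,0}=W_0^{1,p}(\Omega)$.

For $f\in L^{p'}(\Omega)$, let $u_P(f)$ be the minimizer of $\mathcal F_P^f(v)=\mathcal E_P(v)-\int fv$ on $\mathfrak X_P$, and let $m_P(f)$ be the minimal value.

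Call $P'=(s',\delta')$ a *limit parameter* for $P$ if $s'\in\{s,1\}$ and $\delta'\in\{\delta,0\}$. This covers the five regimes of [1]:

| | (a) | (b) | (c) | (d) | (e) |
|---|---|---|---|---|---|
| $P$ | $(s,\delta)$ | $(s,\delta)$ | $(s,0)$ | $(1,\delta)$ | $(s,\delta)$ |
| $P'$ | $(s,0)$ | $(1,\delta)$ | $(1,0)$ | $(1,0)$ | $(1,0)$ |

### 1.2 Previous results

The main theorem of [1] (Theorem 1.2) gives $\Gamma$-convergence in (a)–(e). Minimizers converge in $L^p$ in (a), (c), (d) and (e), with no rate. In (b) compactness fails. Only weak convergence is proved there, and strong convergence is left open.

The closest other results concern the two models separately.

- Han, Scott and Tian [2] treat heterogeneous localization for the Poisson equation on one domain, which corresponds to $p=2$, $s=1$. Assuming $H^2(\Omega)$ regularity for the local problem, they prove errors $O(\delta)$ in energy and $O(\delta^2)$ in $L^2$. Under $H^3$ regularity their energy error is $O(\delta^2)$. They support sharpness numerically. This improves the one-dimensional $H^4$ result of Chang, Liang and Qiao [3].
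- Foghem [4] proves energy-norm convergence as $s\to1$ for the regional fractional $p$-Laplacian on one Lipschitz domain, without a rate.
- For a different operator, the fractional Laplacian with exterior data, Bungert and del Teso [5] obtain the rate $\sqrt{1-s}$ for sufficiently regular data.

The $H^2$ hypothesis is unavailable in our setting even for $p=2$, because $\Lambda$ jumps and the boundaries are only Lipschitz.

### 1.3 New results

Put
$$q=\max\{p,2\},\qquad\gamma=\frac1{q-1},\qquad\text{so that }\ q'=q\gamma=1+\gamma.$$
Constants in $\lesssim$ and $\asymp$ depend only on $d,p,s_0$, the domains, and the bounds and Lipschitz constants of $\alpha,\beta$.

**Theorem 1 (sharp rates).** *Let $\alpha$ and $\beta$ be Lipschitz, and let $P'$ be a limit parameter for $P$. Then*
$$\sup_{\|f\|_{p'}\le1}\|u_P(f)-u_{P'}(f)\|_P\lesssim(s'-s)^\gamma+(\delta-\delta')^\gamma,\tag{1}$$
$$\sup_{\|f\|_{p'}\le1}|m_P(f)-m_{P'}(f)|\lesssim(s'-s)+(\delta-\delta')^{1+\gamma}.\tag{2}$$
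*Both reverse inequalities hold whenever $s'-s$ and $\delta-\delta'$ are sufficiently small.*

**Corollary 2.** *If in addition $p=2$, the solution operators $R_Pf=u_P(f)$ satisfy, for small $s'-s$ and $\delta-\delta'$,*
$$\|R_P-R_{P'}\|_{L^2\to L^2}\asymp(s'-s)+(\delta-\delta')^2.$$

Indeed, $R_P-R_{P'}$ is self-adjoint and $m_P(f)=-\frac12(f,R_Pf)$. So this operator norm is twice the left side of (2).

**Theorem 3 (measurable coefficients).** *Let $\alpha,\beta$ be merely measurable, as in [1], and let $f\in L^{p'}(\Omega)$. In each of the regimes (a)–(e), $\|u_P(f)-u_{P'}(f)\|_P\to0$. In particular, minimizers converge strongly in case (b).*

Theorem 3 also implies the $\Gamma$-convergence theorem of [1] (see Section 6), which we do not use. Sharpness in Theorem 1 refers to the worst case over $f$; particular data may converge faster.

The two limits need different arguments. For $\delta\to0$, the horizon is proportional to $\sigma$, so *interior* regularity suffices. For $s\to1$, *any* positive amount of regularity up to the boundary gives a residual of order $1-s$. We obtain that regularity uniformly in $\delta$.

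## 2. Preliminaries

We write $\tau_kv=v(\cdot+k)-v$, and $\operatorname{avg}$ denotes a mean value. A Lipschitz coefficient is extended to $\mathbb R^d$ with the same bounds and Lipschitz constant.

### 2.1 Quoted facts on the spaces

Let $W_\varepsilon(\Omega_i)=\{v\in L^p:\sigma^\varepsilon\nabla v\in L^p\}$. The $W^{s,p}$ seminorm is normalized as in $\mathcal E_P$. The *component spaces* are $W_\varepsilon(\Omega_i)$, $W^{s,p}(\Omega_2)$, and the nonlocal energy space on $\Omega_1$.

**(F1)** Functions smooth up to the boundary are dense in each component space, and the trace is the continuous extension of restriction. The space $\mathfrak X_P$ is a reflexive Banach space, and $\|v\|_p\lesssim\|\mathbf Dv\|_{L^p(\pi_P)}$ on it. See [1, Theorems 4.1, 4.3, B.1, Proposition 5.1, Lemma 5.3].

**(F2)** The nonlocal and fractional seminorms on $\Omega_i$ are $\lesssim\|\sigma^\varepsilon\nabla v\|_{L^p(\Omega_i)}$ [1, Corollary 4.2, Theorem 2.4]. Also $\|v\|_{W^{s_1,p}(\Omega_2)}\lesssim\|v\|_{W^{s,p}(\Omega_2)}$ for $s_0\le s_1\le s\le1$ (see [6], restated in [4, §2.2]). Hence $\mathfrak X_{P'}\subset\mathfrak X_P$ and $\|v\|_P\lesssim\|v\|_{P'}$.

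**(F3)** Let $K_t$ be the boundary-localized convolution of Scott and Du [7]. It mollifies at $x$ with radius $t$ times a regularized distance comparable to $\sigma(x)$. For $v$ in a component space and $0<t<\delta_0$, the function $K_tv$ lies in $W_\varepsilon(\Omega_i)$ and has the same trace as $v$. It converges to $v$ in the original space as $t\to0$. See [1, Theorems 2.2, 3.3, Proposition 3.6, proof of Theorem 4.1, Lemma 4.4, Corollary 4.5]. In particular, compactly supported elements have zero trace.

For $\delta>0$ put $h=\delta\sigma$ and $B_x=B(x,h(x)/4)$. Let $K=K_{c\delta}$, with $c$ fixed so small that the mollifier at $x$ is supported in $B_x$. This mollifier has integral one, size $O(h^{-d})$, and $x$-gradient $O(h^{-d-1})$. Therefore, on $\Omega_1$,
$$|\nabla Kv|+\frac{|v-Kv|}h\lesssim b[v]\lesssim\Big(\int|Dv|^p\,d\mu\Big)^{1/p},\qquad b[v](x):=\operatorname*{avg}_{y\in B_x}\frac{|v(y)-v(x)|}{h(x)}.\tag{3}$$

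### 2.2 Algebraic inequalities

For scalars or vectors $\xi$, and $t\in\mathbb R$, put
$$A(\xi)=|\xi|^{p-2}\xi,\qquad V(\xi)=|\xi|^{p/2-1}\xi,\qquad\Phi_\xi(t)=(|\xi|+|t|)^{p-2}t^2.$$
Facts (A1)–(A3) are the standard inequalities for shifted $N$-functions [8, 9].

**(A1)** The following four quantities are comparable:
$$|V(\xi)-V(\xi')|^2,\quad\Phi_\xi(|\xi-\xi'|),\quad(A(\xi)-A(\xi'))\cdot(\xi-\xi'),\quad|\xi'|^p-|\xi|^p-pA(\xi)\cdot(\xi'-\xi).$$

**(A2)** Uniformly in $\xi$, the function $\Phi_\xi$ is increasing in $|t|$, doubling, and comparable to a convex function. So Jensen's inequality holds for it up to a constant.

**(A3)** For every $\lambda>0$,
$$|A(\xi)-A(\xi')||t|\le\lambda\Phi_\xi(t)+C_\lambda|V(\xi)-V(\xi')|^2.$$
Also $\Phi_\xi(t)\lesssim\Phi_{\xi'}(t)+|V(\xi)-V(\xi')|^2$.

**(A4)** For vectors $\xi,\xi'$,
$$\int|V(\xi\cdot z)-V(\xi'\cdot z)|^2d\mu\asymp|V(\xi)-V(\xi')|^2,\qquad\int\Phi_{\xi\cdot z}(t)\,d\mu\lesssim\Phi_\xi(t).$$

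The first relation follows from (A1) and the identity $\int A(\xi\cdot z)z\,d\mu=A(\xi)$, which is the derivative of the normalization of $\mu$. The second is clear for $p\ge2$. For $p<2$, use $\Phi_\xi(t)\asymp\min\{|t|^p,|\xi|^{p-2}t^2\}$ and $\int|z_1|^{p-2}d\mu<\infty$.

**(A5)** For $F,G$ in a bounded subset of any $L^p$ space, Hölder's inequality gives
$$\|F-G\|_p^q\lesssim\|V(F)-V(G)\|_2^2,\qquad\|A(F)-A(G)\|_{p'}\lesssim\|F-G\|_p^{\min\{1,p-1\}}.$$

Put $\mathcal A_P(u,v)=\int\Lambda A(\mathbf Du)\mathbf Dv\,d\pi_P$. The minimizer $w=u_P(f)$ is characterized by $\mathcal A_P(w,v)=\int fv$ for all $v\in\mathfrak X_P$. Thus $m_P(f)=-\frac1{p'}\int fw$ and $\|w\|_P\lesssim\|f\|_{p'}^{1/(p-1)}$. Both $u_P$ and $m_P$ are positively homogeneous in $f$, so the unit ball in Theorem 1 may be replaced by any fixed ball.

Suppose $u\in\mathfrak X_P$ and $\|u\|_P+\|f\|_{p'}\lesssim1$. By (A1), (A5) and (F1),
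$$\begin{aligned}\|w-u\|_P^q\lesssim\mathcal N&:=\int|V(\mathbf Dw)-V(\mathbf Du)|^2d\pi_P\\&\asymp\mathcal F_P^f(u)-m_P(f)\asymp\int f(w-u)-\mathcal A_P(u,w-u).\end{aligned}\tag{4}$$

### 2.3 Interior regularity

The exponent in the next lemma goes back to Simon [10]. We prove the scale-invariant form that we need.

**Lemma 4.** *Let $u\in W^{1,p}(B_{4\rho})$ solve $-\operatorname{div}(aA(\nabla u))=f$, where $a\asymp1$ and $|\nabla a|\lesssim1/\rho$. For $|k|\le\rho/2$,*
$$\int_{B_\rho}|\tau_kV(\nabla u)|^2\lesssim(|k|/\rho)^{1+\gamma}\int_{B_{4\rho}}\big(|\nabla u|^p+|\rho f|^{p'}\big).$$

*Proof.* By scaling and homogeneity, assume that $\rho$ and the last integral equal $1$. Take $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Put
$$S=aA(\nabla u),\qquad X=\int\eta^2|\tau_kV(\nabla u)|^2,\qquad Z=\|\eta\tau_k\nabla u\|_p.$$
Testing the equation with $\tau_{-k}(\eta^2\tau_ku)$ gives
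$$\int\eta^2\tau_kS\cdot\tau_k\nabla u=\int f\,\tau_{-k}(\eta^2\tau_ku)-\int S\cdot\tau_{-k}(2\eta\,\tau_ku\,\nabla\eta).$$
Since $\|\tau_{-k}F\|_p\le|k|\|\nabla F\|_p$, the right side is $\lesssim|k|(Z+|k|)$. By (A1) and the Lipschitz bound on $a$, the left side is at least $cX-C|k|Z$.

Moreover $Z^q\lesssim X$. For $p\ge2$ this follows from (A1) and $\eta^p\le\eta^2$. For $p<2$ it follows from (A1) and Hölder's inequality. Thus $X\lesssim|k|X^{1/q}+|k|^2$, and Young's inequality gives $X\lesssim|k|^{q'}$. ∎

## 3. The limit $\delta\to0$

**Proposition 5.** *Let $\alpha$ be Lipschitz and $\|f\|_{p'}\le1$. Put $u=u_{s,0}(f)$ and $w=u_{s,\delta}(f)$. With $\mathcal N$ as in (4),*
$$\mathcal N\lesssim\delta^{1+\gamma},\qquad|\mathcal E_{s,\delta}(u)-\mathcal E_{s,0}(u)|\lesssim\delta^{1+\gamma}.$$
*Consequently, by (4), the bounds (1) and (2) hold for $P'=(s,0)$.*

*Proof.* Both quantities are bounded, so we may assume $0<\delta\le1/60$. In this proof $\iint$ means integration over $\Omega_1\times B(0,1)$ against $dx\,d\mu$. Put
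$$e=w-u,\qquad a=\alpha\sigma^{p\varepsilon},\qquad\zeta(x,z)=\nabla u(x)\cdot z.$$
Then $|\nabla a|\lesssim a/\sigma$, and $-\operatorname{div}(aA(\nabla u))=f$ in $\Omega_1$.

For fixed $z$ and $0\le t\le\delta$, let $T_tx=x+t\sigma(x)z$, and write $F_t=F\circ T_t$. Extended by the identity outside $\Omega_1$, the map $T_t$ is the identity plus a contraction. It is therefore a bi-Lipschitz bijection of $\Omega_1$. Its Jacobian $1+t\partial_z\sigma$, and the ratios $\sigma_t/\sigma$ and $a_t/a$, are all $1+O(t)$. For $v\in W^{1,p}_{\rm loc}(\Omega_1)$,
$$Dv=\operatorname*{avg}_{0<t<\delta}(\partial_zv)_t.\tag{5}$$

**Step 1: oscillation of $\nabla u$ at the scale of the horizon.** We claim that, for $0<t\le1/18$,
$$\mathcal M(t):=\int_{\Omega_1}a(x)\operatorname*{avg}_{y\in B(x,t\sigma(x))}|V(\nabla u(y))-V(\nabla u(x))|^2\,dx\lesssim t^{1+\gamma}.\tag{6}$$
Take a Whitney cover of $\Omega_1$ by balls $B_j=B(x_j,\rho_j)$, with $\rho_j=\sigma(x_j)/8$, whose fourfold dilates have bounded overlap. On $B_j$ we have $7\rho_j\le\sigma\le9\rho_j$. Apply Lemma 4 to the equation divided by $a(x_j)$, average over $|k|<9t\rho_j$, and sum. This gives
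$$\mathcal M(t)\lesssim t^{1+\gamma}\int_{\Omega_1}\big(a|\nabla u|^p+\sigma^{p'}a^{1-p'}|f|^{p'}\big).$$
Since $\sigma^{p'}a^{1-p'}\asymp\sigma^{sp'}\lesssim1$, (6) follows.

For fixed $z$, compare both $V(\zeta(x,z))$ and $V(\zeta(T_tx,z))$ with $V(\zeta(y,z))$, and average over
$$y\in B(x,t\sigma(x))\subset B(T_tx,3t\sigma(T_tx)).$$
Integrate against $a\,dx$ and change variables $x\mapsto T_tx$ in the second term. Then integrate in $z$ and use (A4). For $t\le\delta$ we obtain
$$\iint a|V(\zeta_t)-V(\zeta)|^2\lesssim\mathcal M(t)+\mathcal M(3t)\lesssim\delta^{1+\gamma}.\tag{7}$$
By (5), (A1) and Jensen's inequality for $\Phi_\zeta$, it follows that
$$\iint a|V(Du)-V(\zeta)|^2\lesssim\delta^{1+\gamma}.\tag{8}$$

**Step 2: coercivity in all directions.** Let $b=b[e]$. We claim that
$$\int_{\Omega_1}a\,\Phi_{\nabla u}(b)\lesssim\mathcal N+\delta^{1+\gamma}.\tag{9}$$
Put $H(x)=\int\Phi_{\zeta(x,z)}(De(x,z))\,d\mu$. By (A3), (A1) and (8),
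$$\int aH\lesssim\mathcal N+\delta^{1+\gamma}.$$
The shift $\zeta$ degenerates in directions orthogonal to $\nabla u$. We avoid these directions by passing through a third point.

Let $y\in B_x$. Then $h(y)\asymp h(x)$ and $B_x\subset B(y,h(y))$. For a small $c=c(d)$, at least half of the points $y'\in B_x$ satisfy both
$$|\nabla u(x)\cdot(y'-x)|\ge c\,h(x)|\nabla u(x)|,\qquad|\nabla u(y)\cdot(y'-y)|\ge c\,h(x)|\nabla u(y)|.$$
For such $y'$ put $z=(y'-x)/h(x)$ and $z'=(y'-y)/h(y)$. Then $|\zeta(x,z)|\asymp|\nabla u(x)|$ and $|\zeta(y,z')|\asymp|\nabla u(y)|$. Also
$$e(y)-e(x)=h(x)De(x,z)-h(y)De(y,z').$$
Apply (A2) and (A3), and average over these $y'$:
$$\Phi_{\nabla u(x)}\Big(\frac{e(y)-e(x)}{h(x)}\Big)\lesssim H(x)+H(y)+|V(\nabla u(x))-V(\nabla u(y))|^2.$$
Now average over $y\in B_x$ and integrate against $a\,dx$. Jensen's inequality, Fubini's theorem and (6) give (9).

**Step 3: the residual.** By (F3), the function equal to $Ke$ on $\Omega_1$ and to $e$ on $\Omega_2$ lies in $\mathfrak X_{s,0}$. Test the equation for $u$ with it and insert the result in (4). The $\Omega_2$ terms cancel, leaving
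$$\mathcal N\lesssim\int_{\Omega_1}f(e-Ke)+\iint a\big(A(\zeta)-A(Du)\big)De-\iint aA(\zeta)\big(De-\partial_zKe\big).\tag{10}$$
The first term is $\lesssim\delta\|e\|_P$ by (3). The second is at most $C\lambda\mathcal N+C_\lambda\delta^{1+\gamma}$ by (A3) and (8).

For the third term, put $n=(e-Ke)/h$. By (5),
$$De-\partial_zKe=\operatorname*{avg}_{0<t<\delta}\big[(\partial_zKe)_t-\partial_zKe\big]+(n_\delta-n)+O(\delta)|n_\delta|.$$
By (3), $|\partial_zKe|+|n|\lesssim b$ and $\int ab^p\lesssim\|e\|_P^p$. So the last summand contributes $O(\delta\|e\|_P)$ to (10).

The other summands have the form $\psi_t-\psi$ with $|\psi|\lesssim b$. A change of variables gives
$$\iint aA(\zeta)(\psi_t-\psi)=\iint\big[aA(\zeta)-(1+t\partial_z\sigma)a_tA(\zeta_t)\big]\psi_t.$$
The bracket is bounded in modulus by $a|A(\zeta)-A(\zeta_t)|+C\delta a|\zeta_t|^{p-1}$. By (A3) and (7), the modulus of the integral is therefore at most
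$$C\lambda\iint a\,\Phi_{\zeta_t}(b_t)+C_\lambda\delta^{1+\gamma}+C\delta\|e\|_P.$$
Change variables back in the first term. Since $b$ does not depend on $z$, (A4) and (9) bound that term by $C\lambda(\mathcal N+\delta^{1+\gamma})$.

Choosing $\lambda$ small in (10) gives $\mathcal N\lesssim\delta^{1+\gamma}+\delta\|e\|_P$. Since $\|e\|_P\lesssim\mathcal N^{1/q}$, Young's inequality yields $\mathcal N\lesssim\delta^{1+\gamma}$.

**Step 4: the energy.** Let $G=|\zeta|^p=V(\zeta)^2$. By (5), convexity, the tangent inequality $|Du|^p\ge|\zeta|^p+pA(\zeta)(Du-\zeta)$, and (A1),
$$0\le\operatorname*{avg}_{0<t<\delta}G_t-|Du|^p\lesssim\operatorname*{avg}_{0<t<\delta}|V(\zeta_t)-V(\zeta)|^2.$$
In view of (7), it remains to prove $\big|\iint a(G_t-G)\big|\lesssim\delta^{1+\gamma}$.

For fixed $z$ and $F\in C_c^\infty(\Omega_1)$, the chain rule gives
$$\partial_t[(1+t\partial_z\sigma)F_t]=\partial_z(\sigma F_t).$$
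Multiplying by $a$ and integrating,
$$\int a(F_t-F)\,dx=-t\int a\,(\partial_z\sigma)F_t\,dx-\int_0^t\!\!\int\sigma(\partial_za)F_\tau\,dx\,d\tau.\tag{11}$$
Because $|\sigma\nabla a|\lesssim a$, this identity extends by density to all $F\in L^1(a\,dx)$.

Take $F=G(\cdot,z)$ and integrate in $z$. If $G_t$ and $G_\tau$ on the right of (11) are replaced by $G$, the integrands are odd in $z$, so the result is zero. By (7) and the Cauchy–Schwarz inequality, this replacement costs at most
$$C\delta\sup_{\tau\le\delta}\iint a|G_\tau-G|\lesssim\delta^{1+(1+\gamma)/2}\le\delta^{1+\gamma}.\qquad∎$$

## 4. The limit $s\to1$

### 4.1 Smoothing in a boundary layer

For $0<r\le1$ define
$$I_rg(x)=\frac1r\int_{B(x,2r)}\frac{g(y)}{|x-y|^{d-1}}\,dy.$$
The $L^1$ norm of this convolution kernel does not depend on $r$.

Since the boundaries are Lipschitz, $|B(x,2r)\cap\{\sigma<\lambda r\}|\lesssim\lambda r^d$ for $0<\lambda\le1$. Also $\int_E|x-y|^{1-d}dy\lesssim|E|^{1/d}$. Hence $I_r1_{\{\sigma<\lambda r\}}\lesssim\lambda^{1/d}$. Summing over dyadic $\lambda$ gives $I_r(\sigma^{-p'\varepsilon})\lesssim r^{-p'\varepsilon}$ if $p'\varepsilon\le1/(2d)$. For $g\ge0$, Hölder's inequality now gives
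$$\big(I_r(g1_{\{\sigma<\lambda r\}})\big)^p\lesssim\lambda^{(p-1)/d}I_r(g^p1_{\{\sigma<\lambda r\}}),\tag{12}$$
$$(I_rg)^p\lesssim r^{-p\varepsilon}I_r(\sigma^{p\varepsilon}g^p)\qquad\text{if }p'\varepsilon\le1/(2d).\tag{13}$$

For $v\in W^{1,1}(\mathbb R^d)$ vanishing outside $\Omega$, put
$$M_rv(x)=\min\{1,\operatorname{dist}(x,\Omega^c)/r\}\operatorname*{avg}_{B(x,r)}v.$$
This function is Lipschitz and vanishes outside $\Omega$. It satisfies
$$r^{-1}|v-M_rv|+|\nabla M_rv|\lesssim I_r|\nabla v|\quad\text{a.e.}\tag{14}$$
To see this, recall the potential estimate [11, Lemma 7.16]: at a Lebesgue point $x$,
$$\big|v(x)-\operatorname{avg}_Ev\big|\lesssim rI_r|\nabla v|(x)\quad\text{if }E\subset B(x,2r),\ |E|\gtrsim r^d.$$
Use it with $E=B(x,r)$. When $\operatorname{dist}(x,\Omega^c)\le r$, use it also with $E=B(x,2r)\setminus\Omega$, where $v=0$. Together with $\operatorname{avg}_{B(x,r)}|\nabla v|\lesssim I_r|\nabla v|(x)$, this proves (14).

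Finally, let $\eta_r=\min\{1,(2-\sigma/r)_+\}$. This cutoff is $1$ on $\{\sigma\le r\}$ and $0$ on $\{\sigma\ge2r\}$.

**Lemma 6.** *If $p'\varepsilon\le1/(2d)$, then $W_0^{1,p}(\Omega)$ is dense in $\mathfrak X_P$.*

*Proof.* By (F3), it suffices to approximate $v\in\mathfrak X_P$ whose two components lie in $W_\varepsilon(\Omega_i)$. These spaces embed in $W^{1,1}(\Omega_i)$, because $\sigma^{-p'\varepsilon}$ is integrable on $\Omega$. By the trace conditions, the zero extension of $v$ lies in $W^{1,1}(\mathbb R^d)$.

Set $v_r=(1-\eta_r)v+\eta_rM_rv\in W_0^{1,p}(\Omega)$. By (14) and (13),
$$\int_\Omega\big(|v-v_r|^p+\sigma^{p\varepsilon}|\nabla(v-v_r)|^p\big)\lesssim\int_{\{\sigma<4r\}}\sigma^{p\varepsilon}|\nabla v|^p\longrightarrow0.$$
Now apply (F2). ∎

For $v\in\mathfrak X_{1,\delta}$, let $g[v]$ equal $(\int|Dv|^pd\mu)^{1/p}$ on $\Omega_1$, $|\nabla v|$ on $\Omega_2$, and $0$ elsewhere.

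**Lemma 7.** *Let $\|f\|_{p'}\le1$, $u=u_{1,\delta}(f)$ and $g=g[u]$. There is $\theta>0$, independent of $f$ and of $\delta\in[0,\delta_0)$, such that*
$$J(r):=\int_{\{\sigma<r\}}g^p\lesssim r^\theta\qquad(r>0).$$

*Proof.* We use Widman's hole-filling device [12] on layers instead of balls.

Let $\tilde u$ equal $Ku$ on $\Omega_1$ and $u$ on $\Omega_2$. If $\delta=0$, take $\tilde u=u$. By (F3) and (3), $\tilde u\in W_0^{1,p}(\Omega)$, $|\nabla\tilde u|\lesssim g$ and $|u-\tilde u|\lesssim\sigma g$. Extend $\tilde u$ by zero and put $\bar u=M_r\tilde u$, where $r\le1$. By (14),
$$|\nabla\bar u|\lesssim I_rg,\qquad|u-\bar u|\lesssim rI_rg+\sigma g.$$

Consider the competitor $v=(1-\eta_r)u+\eta_r\bar u$. It has the same traces as $\bar u$, and $\|v-u\|_p\lesssim r$. Since $\delta\le1/3$, the product rule for differences gives:

- $g[v]=g$ on $\{\sigma\ge3r\}$;
- $g[v]=g[\bar u]$ on $\{\sigma<r/2\}$;
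- $g[v]\le g+g[\bar u]+C|u-\bar u|/r$ in between.

By (5) and a change of variables, $\int_{\{\sigma<3r\}}g[\bar u]^p\lesssim\int_{\{\sigma<4r\}}|\nabla\bar u|^p$. Thus $v\in\mathfrak X_{1,\delta}$, and minimality of $u$ gives
$$J(3r)\lesssim J(3r)-J(r/2)+\int_{\{\sigma<4r\}}(I_rg)^p+r.$$
For $\lambda\le1/2$, split $g$ at the level $\sigma=\lambda r$ and apply (12) to the part near the boundary:
$$J(\lambda r)\le C\big(J(6r)-J(\lambda r)\big)+C\lambda^{(p-1)/d}J(\lambda r)+Cr.$$
Fix $\lambda$ with $C\lambda^{(p-1)/d}\le1/2$. Rearranging,
$$J(\lambda r)\le\frac{2C}{2C+1}J(6r)+r\qquad(0<r\le1).$$
Since $J\lesssim1$, iterating this inequality proves the lemma. ∎

### 4.2 Consistency

**Proposition 8.** *Let $\beta$ be Lipschitz, $\|f\|_{p'}\le1$ and $u=u_{1,\delta}(f)$. For sufficiently small $\varepsilon>0$, uniformly in $\delta\in[0,\delta_0)$,*
$$|\mathcal A_{s,\delta}(u,v)-\mathcal A_{1,\delta}(u,v)|\lesssim\varepsilon\|v\|_{s,\delta}\qquad\text{for all }v\in\mathfrak X_{1,\delta}.\tag{15}$$

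*Proof.* Below, $\theta>0$ depends only on the fixed data and may be decreased finitely many times.

**The $\Omega_1$ term.** By Lemma 7 and dyadic summation, $\int\sigma^{-\theta}g^p\lesssim1$. For $\varepsilon\le\theta/(2p')$,
$$|\sigma^{p\varepsilon}-1|\,\sigma^{-\varepsilon}\lesssim\varepsilon|\log\sigma|\,\sigma^{-\varepsilon}\lesssim\varepsilon\sigma^{-\theta/p'}.$$
Hölder's inequality therefore gives
$$\Big|\int_{\Omega_1}\!\int\alpha(\sigma^{p\varepsilon}-1)A(Du)Dv\,d\mu\,dx\Big|\lesssim\varepsilon\|v\|_{s,\delta}.$$

**Regularity of the flux on $\Omega_2$.** Let $G=1_{\Omega_2}\nabla u$. We claim that
$$\|\tau_kG\|_{L^p(\mathbb R^d)}\lesssim|k|^\theta.\tag{16}$$
It suffices to treat $|k|\le1/4$. Put $\rho=|k|^{1/2}$. On $\{\sigma<4\rho\}$, the $L^p$ norm of $\tau_kG$ is at most $2J(5\rho)^{1/p}$. On $\{\sigma\ge4\rho\}\setminus\Omega_2$, the function $\tau_kG$ vanishes.

Cover the remaining set by balls of radius $\rho$ centered in it, whose fourfold dilates have bounded overlap. Since $-\operatorname{div}(\beta A(\nabla u))=f$ in $\Omega_2$, Lemma 4 and (A5) bound the norm on this set by $C(|k|/\rho)^\gamma$. This proves (16).

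Next, for every unit vector $\omega$,
$$\big\|1_{\{x,\,x+r\omega\in\Omega_2\}}\Delta_ru-G\cdot\omega\big\|_{L^p(\mathbb R^d)}\lesssim r^\theta.\tag{17}$$
On $\Omega_2\cap\{\sigma>r\}$ this follows from (16), because there $\Delta_ru=\int_0^1G(x+tr\omega)\cdot\omega\,dt$. On $\{\sigma\le r\}$, use the function $\tilde u\in W^{1,p}(\mathbb R^d)$ from the proof of Lemma 7. It extends $u|_{\Omega_2}$ and satisfies $|\nabla\tilde u|\lesssim g$. So both terms in (17) have norm $\lesssim J(3r)^{1/p}$ on that set.

Define the fluxes
$$S=\beta A(G\cdot\omega),\qquad S_r=1_{\{x,\,x+r\omega\in\Omega_2\}}\beta A(\Delta_ru).$$
By (16), (17) and (A5), uniformly in $\omega$,
$$\|\tau_kS\|_{p'}\lesssim|k|^\theta,\qquad\|S_r-S\|_{p'}\lesssim r^\theta.\tag{18}$$

**The $\Omega_2$ term.** Now fix $\theta$. Put $s_1=\max\{s_0,1-\theta/2\}$ and assume $s\ge s_1$. Extend $v|_{\Omega_2}$ to $\bar v\in W^{1,p}(\mathbb R^d)$ by Stein's extension operator, which is also bounded on $W^{s_1,p}$. Let $L=\operatorname{diam}\Omega$. The standard bound $\|\tau_k\bar v\|_p\lesssim|k|^{s_1}\|\bar v\|_{W^{s_1,p}}$ and (F2) give
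$$\|\Delta_r\bar v\|_p\lesssim r^{-\theta/2}\|v\|_{s,\delta}\qquad(0<r\le L).\tag{19}$$
With integrals taken against $dx\,d\nu$, set
$$B(r)=\iint S_r\Delta_r\bar v,\qquad\tilde B(r)=\iint S\Delta_r\bar v,\qquad B(0)=\iint S\,\partial_\omega\bar v=\lim_{r\to0}\tilde B(r).$$
We have $\Delta_{2r}\bar v-\Delta_r\bar v=\frac12\tau_{r\omega}\Delta_r\bar v$. Moving this difference onto $S$ and using (18) and (19), we get
$$|B(r)-\tilde B(r)|+|\tilde B(r)-\tilde B(r/2)|\lesssim r^{\theta/2}\|v\|_{s,\delta}.$$
Summing over dyadic scales gives $|B(r)-B(0)|\lesssim r^{\theta/2}\|v\|_{s,\delta}$. Since $B(L)=0$, also $|B(0)|\lesssim\|v\|_{s,\delta}$.

The $\Omega_2$ part of the difference in (15) equals
$$\int_0^L\big(B(r)-B(0)\big)\,p\varepsilon r^{p\varepsilon-1}dr+(L^{p\varepsilon}-1)B(0).$$
Both terms are $O(\varepsilon\|v\|_{s,\delta})$. ∎

### 4.3 Proof of the upper bounds in Theorem 1

The case $P'=(s,0)$ is Proposition 5.

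Let $P'=(1,\delta)$. The left sides of (1) and (2) are bounded, so we may assume that $\varepsilon$ is small. For $u=u_{1,\delta}(f)$, estimate (15) says
$$\Big|\int fv-\mathcal A_P(u,v)\Big|\lesssim\varepsilon\|v\|_P.$$
By Lemma 6 this holds for all $v\in\mathfrak X_P$. Take $v=u_P(f)-u$. Then (4) gives $\mathcal N\lesssim\varepsilon\mathcal N^{1/q}$, so $\mathcal N\lesssim\varepsilon^{1+\gamma}$. This proves (1).

Taking $v=u$ in (15) gives $|\mathcal E_P(u)-\mathcal E_{P'}(u)|\lesssim\varepsilon$. Together with (4), this proves (2).

For $P'=(1,0)$, pass through $(s,0)$ and use (F2). ∎

## 5. The lower bounds

We need a function $0\le U\in C_c^1(\mathbb R^d)$ such that $A(\nabla U)\in C_c^\infty$ and $\nabla U=-\mathbf e$ on some ball, where $\mathbf e=(1,0,\dots,0)$.

Choose a smooth positive function $N$ on $\mathbb R^d\setminus\{0\}$, positively homogeneous of degree one, with $N(x)=x_1$ near $\mathbf e$. Choose $0\le\psi\in C_c^\infty(1/2,2)$ equal to $1$ near $1$. Put
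$$U(x)=\int_{N(x)}^\infty\psi(t)^{1/(p-1)}dt.$$
Then $A(\nabla U)=-\psi(N)A(\nabla N)$. This is smooth, because $\nabla N\ne0$ by Euler's identity.

### 5.1 The horizon: $P'=(s,0)$

If $p\ge2$, let $u_0=0$. If $p<2$, let $u_0=\rho U((\cdot-x_0)/\rho)$ be a fixed copy of $U$ supported in $\Omega_1$. In both cases choose a ball $B_0$ with $3B_0\Subset\Omega_1$, such that on $3B_0$ the gradient $\nabla u_0$ equals $0$ or $-\mathbf e$, respectively.

The function $f_0=-\operatorname{div}(\alpha\sigma^{p\varepsilon}A(\nabla u_0))$ is bounded uniformly in $s$, and $u_{s,0}(f_0)=u_0$.

Fix a small $\delta>0$ and put
$$t=\delta^{1+\gamma},\qquad g_n=1_{B_0}\operatorname{sign}\sin(nx_1).$$
Then $|Dg_n|\lesssim\delta^{-1}1_{2B_0}(x)$. So $(g_n)$ is bounded in the reflexive space $\mathfrak X_P$. It tends weakly to zero in $L^p$, hence also in $\mathfrak X_P$.

For $x\in2B_0$, we have $Du_0=0$ if $p\ge2$, and $Du_0=-z_1$ if $p<2$. In the second case $\Phi_{z_1}(\tau)\le|z_1|^{p-2}\tau^2$. In both cases, therefore,
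$$\int_{\Omega_1}\!\int\Phi_{Du_0}(tDg_n)\,d\mu\,dx\lesssim(t/\delta)^q=t.$$
Expand the energy about $u_0$ using (A1). The terms linear in $g_n$ vanish as $n\to\infty$. With Proposition 5, we obtain a constant $C_1$ such that
$$\limsup_n\mathcal F_P^{f_0}(u_0+tg_n)\le m_{P'}(f_0)+C_1t,\qquad m_P(f_0)\ge m_{P'}(f_0)-C_1t.\tag{20}$$

Let $f_n=f_0+Mg_n$, where $M|B_0|=2C_1+1$. Then $\|f_n\|_{p'}\lesssim1$. Using $u_0+tg_n$ as a competitor,
$$\limsup_nm_P(f_n)\le m_{P'}(f_0)-(C_1+1)t.\tag{21}$$
By Rellich's theorem, $\int g_nv\to0$ uniformly for $v$ in bounded subsets of $W^{1,p}(B_0)$. Hence $m_{P'}(f_n)\to m_{P'}(f_0)$. So (21) shows that the left side of (2) is $\gtrsim\delta^{1+\gamma}$.

Now let $w_n=u_P(f_n)$ and $e_n=w_n-u_{P'}(f_n)$. Since $m_P(f_n)\ge m_P(f_0)-M\int g_nw_n$, (20) and (21) give
$$\liminf_nM\int g_nw_n\ge t.$$
Write $w_n=(e_n-Ke_n)+(Ke_n+u_{P'}(f_n))$. By (3), the second summand is bounded in $W^{1,p}(B_0)$, so its pairing with $g_n$ tends to zero. The first has $L^p(B_0)$ norm $\lesssim\delta\|e_n\|_P$. Thus
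$$\liminf_n\|e_n\|_P\gtrsim t/\delta=\delta^\gamma.$$

### 5.2 The order: $s<s'=1$ and $\delta'\in\{\delta,0\}$

Let $u_0=\rho^{1-d/p}U((\cdot-x_0)/\rho)$ be supported in $\Omega_2$, and let $f_0=-\operatorname{div}(\beta A(\nabla u_0))$. Then $u_{P'}(f_0)=u_0$. Put
$$Q(r)=\int_{\mathbb R^d}\!\int\beta|\Delta_ru_0|^p\,d\nu\,dx,\qquad Q(0)=p\,\mathcal E_{P'}(u_0).$$
Uniformly in small $\rho$ we have
$$Q(0)\asymp1,\qquad Q(r)\le Q(0)+Cr,\qquad Q(r)\lesssim(\rho/r)^p.$$
The second bound follows from Jensen's inequality and the Lipschitz continuity of $\beta$. The third follows from $\|u_0\|_p\asymp\rho$.

Split the $r$-integral in $\mathcal E_P$ at $r=\rho$. This gives
$$p\,\mathcal E_P(u_0)\le Q(0)\rho^{p\varepsilon}(1+C\varepsilon)\le Q(0)\exp\big(\varepsilon(C+p\log\rho)\big).$$
Fix $\rho$ so small that $C+p\log\rho\le-1$. Then
$$m_P(f_0)\le m_{P'}(f_0)-c\varepsilon,$$
so the left side of (2) is $\gtrsim\varepsilon$.

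Let $w=u_P(f_0)$ and $e=w-u_0$. The formula for the minimal values gives $\int f_0e\gtrsim\varepsilon$, so $\|e\|_p\gtrsim\varepsilon$. For $p\le2$, this shows that the left side of (1) is $\gtrsim\varepsilon^\gamma$.

For $p>2$, fix a nonzero $v\in C_c^\infty(\Omega_2)$ with $v\ge0$ and with support disjoint from $\operatorname{supp}u_0$. Then $\mathcal A_P(w,v)=\int f_0v=0$, that is,
$$\varepsilon\iint_{\Omega_2\times\Omega_2}\beta(x)\frac{A(w(y)-w(x))\,(v(y)-v(x))}{|x-y|^{d+sp}}\,dx\,dy=0.$$
Let $\mathcal Z$ be the set of pairs with one point in $\operatorname{supp}u_0$ and the other in $\operatorname{supp}v$.

Outside $\mathcal Z$, if $v(x)\ne v(y)$ then $u_0(x)=u_0(y)=0$. By Hölder's inequality, these pairs contribute $O(\|e\|_P^{p-1})$.

On $\mathcal Z$ we have $|x-y|\asymp1$. With $u_0$ in place of $w$, these pairs contribute at most $-c\varepsilon$, because $u_0,v\ge0$. By (A5), replacing $u_0$ by $w$ changes this by $O(\varepsilon\|e\|_p)$.

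Hence $\varepsilon\lesssim\varepsilon\|e\|_P+\|e\|_P^{p-1}$, which implies $\|e\|_P\gtrsim\varepsilon^{1/(p-1)}=\varepsilon^\gamma$.

### 5.3 Both parameters

Only $P=(s,\delta)$, $P'=(1,0)$ remains. Let $E$ be the left side of (1). Section 5.2 gives $E\ge c\varepsilon^\gamma$. Section 5.1, the triangle inequality through $(s,0)$, and the upper bound in case (c) give $E\ge c\delta^\gamma-C\varepsilon^\gamma$. Together these imply $E\gtrsim\varepsilon^\gamma+\delta^\gamma$.

The same argument applies to (2). This completes the proof of Theorem 1. ∎

## 6. Measurable coefficients

*Proof of Theorem 3.* Fix $f$ and $P'$. Let $P$ range over the parameters that have $P'$ as a limit parameter, including $P'$ itself.

Choose $\Lambda_k\to\Lambda$ almost everywhere, with the same bounds as $\Lambda$, and Lipschitz on each $\Omega_i$. Let $u_P^k$ be the corresponding minimizers. Define the seminorms
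$$\omega_{k,P}(v)=\Big(\int|\Lambda-\Lambda_k|^{p'}|\mathbf Dv|^p\,d\pi_P\Big)^{1/p}.$$
In this proof, implicit constants are independent of $k$.

Subtract the two Euler–Lagrange equations and test with $u_P-u_P^k$. Either coefficient can be kept in the monotone term. So (A1), (A5) and Hölder's inequality give
$$\|u_P-u_P^k\|_P^{q-1}\lesssim\min\{\omega_{k,P}(u_P),\ \omega_{k,P}(u_P^k)\}^{p-1}.\tag{22}$$

Suppose $v$ is smooth up to the boundary on each $\Omega_i$. Then $\mathbf Dv$ is bounded uniformly in $P$. The $x$-marginal of $\pi_P$ also has uniformly bounded density. Thus $\sup_P\omega_{k,P}(v)\to0$ as $k\to\infty$. For general $v$ we have $\omega_{k,P}(v)\lesssim\|v\|_P\lesssim\|v\|_{P'}$. The density statement in (F1) therefore gives
$$o_k:=\sup_P\omega_{k,P}(u_{P'})\longrightarrow0.$$
By (22), also $o_k':=\|u_{P'}^k-u_{P'}\|_{P'}\to0$.

For fixed $k$, Theorem 1 gives $\|u_P^k-u_{P'}^k\|_P\to0$ as $P\to P'$. Using (22) once more,
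$$\limsup_{P\to P'}\|u_P^k-u_{P'}\|_P\lesssim o_k',\qquad\limsup_{P\to P'}\|u_P-u_P^k\|_P^{q-1}\lesssim(o_k+o_k')^{p-1}.$$
Apply the triangle inequality and let $k\to\infty$. ∎

**Remark (recovering $\Gamma$-convergence).** Extend the energies by $+\infty$ to $L^p(\Omega)$. They are convex and lower semicontinuous, and $-m_P$ is the convex conjugate of $\mathcal E_P$. Theorem 3 gives $m_P(f)\to m_{P'}(f)$ for every $f$. So if $v_P\rightharpoonup v$ in $L^p$, then
$$\liminf\mathcal E_P(v_P)\ge\sup_f\Big(\int fv+m_{P'}(f)\Big)=\mathcal E_{P'}(v).$$
Also, $u_P(f)$ is a strongly convergent recovery sequence for $u_{P'}(f)$. These minimizers are dense in $\mathfrak X_{P'}$, because $L^{p'}$ is dense in its dual and the solution map is continuous by (A1) and (A5). Hence the energies $\Gamma$-converge in both the strong and the weak sequential sense. This recovers [1, Theorem 1.2 and Proposition 1.4].
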